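\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}

\title{The parametric Frobenius problem and parametric exclusion in growing dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shen proved that the generalized Frobenius numbers $F_{m,\ell}$ of a fixed number of polynomials in $t$ are eventually quasi-polynomial, by way of a theorem on parametric exclusion problems in fixed dimension. We let the number of generators, and the number of indeterminates, grow with $t$: they may be indexed by a parametric Presburger family. The Frobenius numbers and the optimum values remain eventually quasi-polynomial. Moreover, one period serves for all $m$ and $\ell$, and the formulas hold once $t\ge C(m+\ell)$, which is the optimal order. The size $g(t)$ of the feasible set need no longer be quasi-polynomial, and we determine how it can grow. On each residue class to a suitable modulus, either $g$ is eventually a polynomial or $\log g(t)\sim\gamma t^\alpha(\log t)^\beta$. We find all pairs $(\alpha,\beta)$ that occur. The exponents $\alpha\le 4/3$ are $1/2,2/3,3/4,\ldots$, then $1$ and $4/3$. Quasi-polynomiality fails if the generators may depend quadratically on their index.
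\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Parametric Frobenius Problem}

Let $(a_j)_{j\in J}$ be a list of at least two positive integers in which no value occurs infinitely often. A \emph{representation} of an integer $k$ is a vector $\y\in\N^J$ with $\sum_j y_ja_j=k$. Following Shen \cite{Shen}, consider the multiples of $\gcd(a_j)$ that have fewer than $m$ representations. Let $F_{m,\ell}$ be the $\ell^{\text{th}}$ largest of them, and let $G_m$ be the number of positive ones. When the gcd is $1$, $F_{1,1}$ is the Frobenius number and $G_1$ is the genus.

\begin{definition}
A function $f$ is \emph{quasi-polynomial with period $D$ for $t\ge T$} if, in this range, it agrees with a polynomial on each residue class modulo $D$. It is \emph{eventually quasi-polynomial} (EQP) if this holds for some $D$ and $T$. We count the constant $-\infty$ as a polynomial.
\end{definition}

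Roune and Woods \cite{RW} conjectured that the Frobenius number of polynomials $P_1(t),\ldots,P_n(t)$ is EQP. Shen \cite{Shen} proved this for each $F_{m,\ell}$ and $G_m$. Bogart, Goodrick, and Woods \cite{BGW} then proved that sizes and optimum values are EQP for all families of the following kind, which are also called parametric Presburger families.

\begin{definition}
A family of sets $S(t)\subseteq\Z^d$ is \emph{definable} if, for $t\gg0$, it is given by one formula built from inequalities $\mathbf a(t)\cdot\mathbf z\le b(t)$ with coefficients in $\Z[t]$, Boolean operations, and quantifiers over integer variables other than $t$. It is \emph{finite} if $S(t)$ is finite for $t\gg0$. A map on $S(t)$ is \emph{affine} if it has the form $\mathbf z\mapsto M(t)\mathbf z+\mathbf v(t)$, where $M$ and $\mathbf v$ have entries in $\Z[t]$.
\end{definition}

Their theorem has been applied to many other semigroup invariants \cite{BGW2}, and Mansutti and Starchak \cite{MS} proved quantifier elimination for definable families. In all of these results the number of variables, and so the number of generators, is fixed. Growing lists have been treated in special cases, such as arithmetic progressions \cite{Rob}. We treat every definable list, and we treat all $m$ and $\ell$ at once.

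\begin{theorem}\label{frob}
Let $J$ be a definable family, finite or not, and let $a_t:J(t)\to\Z$ be affine. Suppose, for $t\gg0$, that $\#J(t)\ge2$ and that $a_t$ is positive and takes no value infinitely often. Let $F_{m,\ell}(t)$ and $G_m(t)$ belong to the list $(a_t(j))_{j\in J(t)}$.

There are $C$ and $D$, independent of $m$ and $\ell$, such that $F_{m,\ell}$ is quasi-polynomial with period $D$ for $t\ge C(m+\ell)$, and $G_m$ is quasi-polynomial with period $D$ for $t\ge Cm$.
\end{theorem}

Shen's case is $J(t)=\{(i,P_i(t)):1\le i\le n\}$, with $a_t$ the second coordinate. The theorem also covers lists such as $t^4+i(t^2+1)+jt$ with $i,j\ge0$ and $2i+3j\le t$.

\subsection{Parametric Exclusion}

Shen derived his Frobenius theorem from his main theorem, on parametric exclusion problems. We extend that theorem to a growing number of indeterminates. An \emph{affine matrix on $I$} is a matrix $A(t)$ with a fixed number of rows and one column for each $i\in I(t)$, that column being an affine function of $i$.

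A feasible set can now be as large as the set of partitions of $t$, so new growth rates appear.

\begin{definition}
A pair $(\alpha,\beta)$ is \emph{admissible} if one of the following holds.
\begin{itemize}
\item $\alpha$ is a positive integer and $\beta\in\{0,1\}$.
\item $\alpha$ is a positive rational number that is not an integer, $\beta=0$, and the numerator of $\lceil\alpha\rceil-\alpha$ in lowest terms is at most $\lceil\alpha\rceil$.
\end{itemize}
\end{definition}

\begin{theorem}[Main Theorem]\label{main}
Let $I$ and $J$ be finite definable families. Let $A_1,A_2,\mathbf c$ be affine matrices on $I$, where $\mathbf c$ has one row. Let $B$ be an affine matrix on $J$, and let $S_1,S_2$ be definable families. Assume that the sets
\begin{align*}
L_1(t)&=\{(\x,\y)\in\N^{I(t)}\times\N^{J(t)} : A_1(t)\x+B(t)\y\in S_1(t)\},\\
L_2(t)&=\{\x\in\N^{I(t)} : A_2(t)\x\in S_2(t)\}
\end{align*}
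are finite for $t\gg0$. Put
\[
L_{3,m}(t)=\bigl\{\x\in L_2(t) : \#\{\y:(\x,\y)\in L_1(t)\}<m\bigr\}.
\]
Let $g_m(t)=\#L_{3,m}(t)$. Let $f_{m,\ell}(t)$ be the $\ell^{\text{th}}$ largest value, with multiplicity, of $\mathbf c(t)\x$ on $L_{3,m}(t)$, or $-\infty$ if $g_m(t)<\ell$.
\begin{enumerate}
\item[(a)] There are $C$ and $D$, independent of $m$ and $\ell$, such that $f_{m,\ell}$ is quasi-polynomial with period $D$ for $t\ge C(m+\ell)$. If $\#I(t)$ is bounded, then $g_m$ is also quasi-polynomial with period $D$ for $t\ge Cm$.
\item[(b)] For each $m$ there is a modulus such that, on each residue class, either $g_m$ is eventually a polynomial, or
\[
\log g_m(t)\sim\gamma\,t^\alpha(\log t)^\beta
\]
for some $\gamma>0$ and some admissible pair $(\alpha,\beta)$.
\item[(c)] Every admissible pair occurs in \textup{(b)}.
\end{enumerate}
\end{theorem}

In particular, $g_m$ is EQP if and only if $g_m(t)\le\exp(o(\sqrt t))$, and no such problem has $\exp(t^{5/4+o(1)})$ feasible points.

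In Shen's theorem, $\#I$ and $\#J$ are constant, $S_1(t)$ is a point, and $S_2(t)$ is a translated orthant. (A polynomial matrix of fixed size becomes affine once each column is appended to its index.) To our knowledge, the uniformity in (a) is new even in that case. Section \ref{examples} shows that the range $t\ge C(m+\ell)$ cannot be improved, and that neither the fixed number of rows nor the affine dependence on the index can be dropped.

We also obtain a closure property. With \cite{BGW}, it gives quasi-polynomiality for other invariants of the semigroups in Theorem \ref{frob}, such as the type and the number of minimal generators.

\begin{theorem}\label{monoid}
If $S(t)\subseteq\Z^d$ is definable, then so is the additive monoid generated by $S(t)$.
\end{theorem}

Our proofs use several known ideas. The base $t$ method is due to Chen, Li, and Sam \cite{CLS} and was developed in \cite{Shen,BGW}. Goemans and Rothvoss \cite{GR} handled a large set of columns by covering it with simple polytopes. Koana and Kumabe \cite{KK} split the configurations of a bin packing problem into boundedly many classes with the integer decomposition property, and record only the total of each class. Our profiles in Section \ref{base} are of the same kind. Our classes are bijective images of dilated standard simplices, which lets us count solutions as well as detect them. Lemma \ref{sum} is a form of the elimination of threshold counting quantifiers, studied by Chistikov, Haase, and Mansutti \cite{CHM}. Section \ref{growth} uses Fristedt's model of random partitions \cite{Fri}.

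\subsection{Notation and Terminology}

We write $\N=\{0,1,\ldots\}$. The letters $t,m,\ell$ denote positive integers, and $h=m+\ell$ throughout. Inequalities between vectors hold in each coordinate, $|\lambda|$ is the sum of the coordinates of $\lambda$, and $\mathbf e_i$ is a standard basis vector. Put
\[
\Delta_k(s)=\{\lambda\in\N^k:|\lambda|=s\}.
\]
The members of a multiset are its \emph{parts}. For $s\ge1$ and $\Lambda\in\N^k$, let $p_s(\Lambda)$ be the number of multisets with parts in $\Delta_k(s)$ and sum $\Lambda$. A \emph{Presburger set} is a set defined by a formula with constant coefficients.

\section{Some Examples of Parametric Exclusion in Growing Dimension}\label{examples}

\textbf{Example 1.} The sums of $N$ members of the list $t^2,t^2+1,\ldots,t^2+t$ fill the interval $[Nt^2,N(t^2+t)]$. So $F_{1,1}(t)=t^3-1$ for $t\ge2$. There are $t+1$ indeterminates, but only the number of summands and their total matter. The general proof cuts the index set into boundedly many pieces that behave in this way.

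\textbf{Example 2.} Consider bin packing with a fixed number of item types, where the sizes, the multiplicities and the capacity are eventually positive integer polynomials in $t$. Let $I(t)$ be the set of nonempty ways to fill one bin, and let $x_i$ be the number of bins filled in way $i$. Theorem \ref{main} with $S_1=\varnothing$ shows that the least number of bins is EQP.

\textbf{Example 3.} The range in (a) has the right order. For the list $t,\ldots,2t-1$, we have $F_{1,\ell}(t)=t-\ell$ for $t>\ell$, but $F_{1,\ell}(t)=t-\ell-1$ for $2\le t\le\ell$. If $L_2=\{0\}$ and $L_1$ is given by $x=0$, $y_1+y_2=t$, then $f_{m,1}(t)$ changes from $0$ to $-\infty$ at $t=m-1$.

\textbf{Example 4.} The modulus in (b) must depend on $m$. Let $I(t)=\{1,\ldots,t\}$, and define $L_2$ by $\sum ix_i=t$. Define $L_1$ by this equation together with $y_1+y_2=\sum x_i$. Then $g_m(t)$ counts the partitions of $t$ into at most $m-2$ parts, so its least period is $\operatorname{lcm}(1,\ldots,m-2)$.

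\textbf{Example 5.} The number of rows cannot grow as well. The maximum of $\sum_{i=1}^t x_i$ subject to $\sum ix_i\le t$ and the $t$ further constraints $x_i\le1$ is asymptotic to $\sqrt{2t}$.

\textbf{Example 6.} One might hope that Theorem \ref{frob} holds for every list $P(t,0),\ldots,P(t,t)$ with $P$ a polynomial. It fails for $t+i^2$, $0\le i\le t$. Frobenius numbers of such lists were studied by Liu and Xin \cite{LX}, whose reduction to sums of squares we follow.

Let $t\ge4$. By the four-square theorem every integer $k\ge4t$ is representable. The integer $4t-1$ is representable exactly when $t-1$ is a sum of three squares, $2t-1$ is a sum of two squares, or $3t-1$ is a square. Fix any $D$. If $t=1+D^2b^2$, then $F_{1,1}(t)<4t-1$. If $t=1+D^2(8b+7)$, then $t-1$ has the form $4^e(8k+7)$ and is not a sum of three squares. Sums of two squares have density zero, so $F_{1,1}(t)=4t-1$ for infinitely many of these $t$. Hence $F_{1,1}$ is not eventually a polynomial on $t\equiv1\pmod D$.

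\section{Base $t$ Representations and Simplices}\label{base}

In this section we replace the vectors $\x\in\N^{I(t)}$ by vectors of fixed length. We use the following known results.

\begin{theorem}\label{known}
\begin{enumerate}
\item[(i)] \textup{(\cite[Theorem 1.15]{BGW})} The size of a finite definable family is EQP.
\item[(ii)] \textup{(\cite[Section 3]{BGNW}; see also \cite{Goo})} If $S$ is a finite definable family and $r$ is large enough, then for $t\gg0$ the set $S(t)$ lies in $(-t^r,t^r)^d$ and is given by a fixed formula whose quantifiers all range over $(-t^r,t^r)$.
\item[(iii)] \textup{(\cite{GS} with \cite{ES} or \cite{Ito})} Every Presburger subset of $\N^n$ is a finite disjoint union of sets $\mathbf b+\N\mathbf p_1+\cdots+\N\mathbf p_k$, where $\mathbf b,\mathbf p_i\in\N^n$ and the $\mathbf p_i$ are linearly independent.
\end{enumerate}
\end{theorem}

Given $r$, the \emph{code} of an integer $z\in(-t^r,t^r)$ is the vector of the $r+1$ base $t$ digits of $z+t^r$. Vectors are coded one coordinate at a time. Decoding is an affine map. The next proposition is the base $t$ method of \cite{CLS,BGW} in the form that we need.

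\begin{proposition}\label{digits}
Let $S$ be a finite definable family. For every large $r$ and every large $t_0$, the set $\{(\operatorname{code}(\mathbf z),t):t\ge t_0,\ \mathbf z\in S(t)\}$ is a Presburger set.
\end{proposition}

\begin{proof}
Take the formula in Theorem \ref{known}(ii) and replace every variable by its digits. Each inequality becomes $\sum_{i=0}^n u_it^i\le0$, where each $u_i$ is an affine function of the digits with constant integer coefficients. For $n\ge1$ this is equivalent to
\[
\lceil u_0/t\rceil+\sum_{i=1}^n u_it^{i-1}\le0 .
\]
Since $u_0=O(t)$, the number $\kappa=\lceil u_0/t\rceil$ has boundedly many possible values. Each is described by the Presburger condition $(\kappa-1)t<u_0\le\kappa t$. Split into these cases and use induction on $n$.
\end{proof}

\begin{proposition}\label{simplices}
Let $I$ be a finite definable family, and let $D$ be sufficiently divisible. On each residue class modulo $D$, for $t\gg0$, there is a decomposition
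\[
I(t)=\bigsqcup_{j=1}^n\pi_{j,t}\bigl(\Delta_{k_j}(s_j)\bigr),\qquad s_j=\frac{t-c_j}{D}\in\Z,
\]
where $n,k_j,c_j$ are constants and each $\pi_{j,t}$ is affine and injective on $\Delta_{k_j}(s_j)$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{known}(iii) to the set in Proposition \ref{digits}. Pieces with $k=0$ do not matter for large $t$. Only finitely many points have a given $t$, so the $t$-coordinate $\tau_i$ of each $\mathbf p_i$ is positive. Let $D$ be any common multiple of all the $\tau_i$. Split each piece according to the residues of the coefficients of the $\mathbf p_i$ modulo $D/\tau_i$. We may then assume that every $\tau_i$ equals $D$.

Let $c$ be the $t$-coordinate of $\mathbf b$. For large $t\equiv c\pmod D$, the points of the piece at height $t$ are $\mathbf b+\sum\lambda_i\mathbf p_i$ with $\lambda\in\Delta_k((t-c)/D)$, and they are distinct. For other $t$ there are none. Now decode.
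\end{proof}

Fix a residue class and such a decomposition. A vector $\x\in\N^{I(t)}$ is the same thing as a choice, for each $j$, of a multiset with parts in $\Delta_{k_j}(s_j)$. We call this multiset the $j^{\text{th}}$ \emph{block} of $\x$. Let it have $N_j$ parts and sum $\Lambda_j$. The \emph{profile} of $\x$ is $\xi=(N_j,\Lambda_j)_{j=1}^n$. Profiles have three properties.

\begin{enumerate}
\item[(P1)] A nonnegative integer vector $\xi$ is a profile if and only if $|\Lambda_j|=N_js_j$ for all $j$. Indeed, if $|\Lambda|=Ns$, we can write $\Lambda$ as a sum of $Ns$ basis vectors and group them $s$ at a time. So the profiles form a definable family.
\item[(P2)] If $A$ is an affine matrix on $I$, then $A(t)\x$ is a linear function of $\xi$ with coefficients in $\Z[t]$. Indeed, the column indexed by $\pi_{j,t}(\lambda)$ has the form $M_j(t)\lambda+\mathbf v_j(t)$, so $A(t)\x=\sum_j(M_j(t)\Lambda_j+N_j\mathbf v_j(t))$.
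\item[(P3)] The number of $\x$ with profile $\xi$ is $\omega(\xi)=\prod_jp_{s_j}(\Lambda_j)$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{monoid}]
If $S$ is finite, apply (P1) and (P2) to $I=S$ on each residue class.

In general, by \cite[Theorem 1]{MS}, $S$ is given by a quantifier-free formula in which terms $\lfloor\,\cdot\,/|f(t)|\rfloor$ with $f\in\Z[t]$ may occur. Name each such term by a new variable and pass to disjunctive normal form. This makes $S(t)$, for $t\gg0$, a finite union of projections of sets $P(t)\cap\Z^n$, where $P(t)$ is a polyhedron with coefficients in $\Z[t]$. Forming the generated monoid commutes with projections and takes unions to sums. So we may assume that $S(t)=P(t)\cap\Z^n$.

By the Minkowski--Weyl theorem over the ordered field $\mathbb Q(t)$, for $t\gg0$ the polyhedron $P(t)$ is the sum of a polytope with vertices in $\mathbb Q(t)^n$ and a cone generated by vectors $\mathbf r_i\in\Z[t]^n$. Subtracting integer multiples of the $\mathbf r_i$ gives $S=S_0+\sum\N\mathbf r_i$, where $S_0(t)=S(t)\cap[-t^r,t^r]^n$ and $r$ is large. The monoid $\Gamma_0$ generated by $S_0$ is definable, and $S$ generates $\{0\}\cup(S_0+\Gamma_0+\sum\N\mathbf r_i)$.
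\end{proof}

\section{Excluding Projections Uniformly}

In this section we prove Theorem \ref{main}(a). To compare a count with $m$ or $\ell$, it is enough to know its minimum with $h=m+\ell$. We show that these truncated counts are described by linear forms and moduli that do not depend on $m$ and $\ell$.

\subsection{Step 1}

Write $[u]_T=\max(-T,\min(u,T))$.

\begin{definition}
Let $w:\Z^n\to\N$ be a function that depends on $m$ and $\ell$. It is \emph{tame} if there are a positive integer $K$ and a finite set $V$ of integer linear forms, both independent of $m$ and $\ell$, with the following property. For each $m$ and $\ell$, the value $w(\mathbf z)$ is determined by $\mathbf z\bmod K$ and the numbers $[v(\mathbf z)]_{Kh}$ for $v\in V$. A set is tame if its indicator function is.
\end{definition}

We may always enlarge $V$ and replace $K$ by a multiple. So any function of $m$, $\ell$ and finitely many tame functions is tame. A fixed Presburger set is tame, by Presburger's quantifier elimination. Conversely, a tame set is a Presburger set for each fixed $m$ and $\ell$.

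\begin{lemma}\label{sum}
If $w(\mathbf z,\y)$ is tame, then so is $W(\mathbf z)=\min\bigl(h,\sum_{\y}w(\mathbf z,\y)\bigr)$.
\end{lemma}

\begin{proof}
Summing over one coordinate at a time, we may assume that $\y=y$ is a single variable. Add the form $y$ to $V$. After scaling the forms and replacing $K$ by a multiple, those involving $y$ are $cy-u_i(\mathbf z)$ for a common integer $c>0$. Put $T=Kh$. Let $\tilde w(\mathbf z,Y)$ be $w(\mathbf z,Y/c)$ if $c\mid Y$, and $0$ otherwise.

Let $K'=c(c+2)K$. Let $V'$ consist of the differences $u_i-u_j$ and the forms in $V$ that do not involve $y$. Suppose that $\mathbf z\equiv\mathbf z'\pmod{K'}$ and that $[v(\mathbf z)]_{K'h}=[v(\mathbf z')]_{K'h}$ for all $v\in V'$. We show that $W(\mathbf z)=W(\mathbf z')$.

The $u_i$ are in the same order at both points, say $u_1\le u_2\le\cdots$. For $u_i\le Y<u_{i+1}$, the value of $\tilde w$ is determined by
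\[
Y\bmod cK,\qquad\min(Y-u_i,T),\qquad\min(u_{i+1}-Y,T),
\]
by the same rule at $\mathbf z$ and at $\mathbf z'$. Also $u_i(\mathbf z)\equiv u_i(\mathbf z')\pmod{cK}$ for every $i$. If the interval $[u_i,u_{i+1})$ has the same length at both points, the two sums over it are therefore equal.

Otherwise both lengths are at least $K'h\ge2T+cKh$. The first $T$ terms of the two sums agree, and so do the last $T$ terms. The terms in between follow one pattern of period $cK$ for at least $h$ periods. They either vanish at both points or add up to at least $h$ at both points. The two unbounded intervals are treated in the same way. Hence the truncated totals agree.
\end{proof}

\subsection{Step 2}

We use the following form of the theorem on vector partition functions \cite{Stu}. Let $E$ be an integer matrix such that $\{\mathbf z\ge0:E\mathbf z\le0\}=\{0\}$. There are a modulus and finitely many linear forms, depending only on $E$, such that $\#\{\mathbf z\in\N^n:E\mathbf z\le\mathbf b\}$ is a polynomial in $\mathbf b$ once the residue of $\mathbf b$ and the signs of the forms at $\mathbf b$ are fixed.

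\begin{lemma}\label{count}
Let $U$ be a tame set of pairs $(\mathbf z,t)$ with $\mathbf z\in\{0,\ldots,t-1\}^n$. There are $C$ and $D$, independent of $m$ and $\ell$, such that $\#\{\mathbf z:(\mathbf z,t)\in U\}$ is quasi-polynomial with period $D$ for $t\ge Ch$.
\end{lemma}

\begin{proof}
The set $U$ is a disjoint union of cells, each obtained by prescribing $(\mathbf z,t)\bmod K$ and every $[v(\mathbf z,t)]_{Kh}$. In one cell write $\mathbf z=\mathbf z_0+K\mathbf z'$, where $\mathbf z_0\in\{0,\ldots,K-1\}^n$. For $t$ in the prescribed class, the conditions of the cell and the bounds $z_i\le t-1$ read
\[
\mathbf z'\in\N^n,\qquad E\mathbf z'\le t\mathbf b_1+\mathbf b_0 .
\]
Here $(E,\mathbf b_1)$ belongs to a finite list independent of $m$ and $\ell$, and $\mathbf b_0=O(h)$. For $t\ge Ch$, the sign of each linear form attached to $E$ at $t\mathbf b_1+\mathbf b_0$ does not depend on $t$. Apply the theorem above and sum over the cells.
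\end{proof}

\subsection{Step 3}

Next we show that the truncation of $p_s$ depends on very little.

\begin{lemma}\label{trunc}
Let $\Lambda\in\N^k$, $s\ge2hk$, and $|\Lambda|=Ns$. Then $\min(h,p_s(\Lambda))$ is determined by $h$, $k$, $\min(N,2hk)$, and the numbers $\min(\Lambda_i,2h)$.
\end{lemma}

\begin{proof}
If $N\le1$, then $p_s(\Lambda)=1$. Let $N\ge2$. At least one coordinate of $\Lambda$ is at least $2h$.

Suppose that two are, say $\Lambda_1$ and $\Lambda_2$. As in (P1), write $\Lambda-2h\mathbf e_1-2h\mathbf e_2$ as a sum of $N-2$ points of $\Delta_k(s)$ and two points $\mu,\mu'$ of $\Delta_k(s-2h)$. For $0\le i\le2h$, replace these two by
\[
\mu+i\mathbf e_1+(2h-i)\mathbf e_2\quad\text{and}\quad\mu'+(2h-i)\mathbf e_1+i\mathbf e_2 .
\]
This gives $2h+1$ ordered pairs, hence more than $h$ unordered pairs. So $p_s(\Lambda)>h$.

Suppose that exactly one coordinate is at least $2h$. Delete it to obtain $\Lambda'\in\N^{k-1}$, with $|\Lambda'|<2hk\le s$. Deleting that coordinate from every part shows that $p_s(\Lambda)$ is the number of multisets of at most $N$ nonzero vectors in $\N^{k-1}$ with sum $\Lambda'$. This depends only on $\Lambda'$ and $\min(N,2hk)$.
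\end{proof}

\subsection{Step 4}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Apply Proposition \ref{simplices} to $I$ and $J$ with a common modulus. It suffices to treat one residue class. Let $X(t)$ be the set of profiles $\xi$ of points of $L_2(t)$, and let $Y(t)$ be the set of pairs of profiles $(\xi,\eta)$ of points of $L_1(t)$. By (P1) and (P2), these are finite definable families, and the objective is a linear function $c(\xi)$. Choose $\rho$ so that $|c(\xi)|<t^\rho$ on $X(t)$ for $t\gg0$, and put
\[
Z(t)=\{(\xi,z):\xi\in X(t),\ -t^\rho\le z\le c(\xi)\}.
\]

Code $X,Y,Z$ with a common $r$. From now on we regard all sets and functions as depending on the codes and on $t$. We restrict to $t\ge C_0h$ for a large constant $C_0$; this is a tame condition. By Proposition \ref{digits}, the sets $X,Y,Z$ are tame. If $T<t$, the minimum of a nonnegative integer with $T$ is determined by the minima of its digits with $T$. So by Lemma \ref{trunc}, the function $\bar\omega=\min(h,\omega)$ agrees with a tame function on codes of profiles.

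For $\x\in L_2(t)$ with profile $\xi$, property (P3) gives
\[
\min\bigl(h,\#\{\y:(\x,\y)\in L_1(t)\}\bigr)=\min\Bigl(h,\sum_\eta 1_Y(\xi,\eta)\,\bar\omega(\eta)\Bigr).
\]
Thus $L_{3,m}(t)$ consists of all $\x$ with profile in a certain set $X_m(t)\subseteq X(t)$, and $X_m$ is tame by Lemma \ref{sum}. By the same lemma, the set
\[
U(t)=\Bigl\{z:\sum_\xi1_{X_m}(\xi)\,1_Z(\xi,z)\,\bar\omega(\xi)\ge\ell\Bigr\}
\]
is tame. It is empty if $f_{m,\ell}(t)=-\infty$. Otherwise it is the set of integers in $[-t^\rho,f_{m,\ell}(t)]$.

The function $\min(h,\#U(t))$ is a tame function of $t$ alone. So, for suitable $C$ and $D$ and all $t\ge Ch$, whether $U(t)$ is empty depends only on $t\bmod D$. Where it is not empty, $f_{m,\ell}(t)=\#U(t)-t^\rho-1$, and Lemma \ref{count} gives the claim about $f_{m,\ell}$.

If $\#I(t)$ is bounded, every simplex in the decomposition of $I$ has $k_j=1$. Then $\omega(\xi)=1$ and $g_m(t)=\#X_m(t)$. Apply Lemma \ref{count} with $\ell=1$.
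\end{proof}

\section{Growth of the Size Function}\label{growth}

In this section we prove parts (b) and (c). We first count the multisets in a single block, and then sum over profiles.

\subsection{Step 1}

Fix positive integers $e_0,\ldots,e_d$ with $d\ge1$ and $\max e_i\ge2$. For $b\in\R_{\ge0}^{d+1}$, let $q_s(b)$ be the number of multisets with parts in $\Delta_{d+1}(s)$ and sum at most $(b_0s^{e_0},\ldots,b_ds^{e_d})$.

\begin{proposition}\label{asymp}
There are an admissible pair $(\alpha,\beta)$ and a positive function $\Phi$ on $\R_{>0}^{d+1}$ such that, for each $b\in\R_{>0}^{d+1}$,
\[
\log q_s(b)\sim\Phi(b)\,s^\alpha(\log s)^\beta\qquad(s\to\infty).
\]
Moreover, $\Phi(\tau b)\le\tau\Phi(b)$ for $\tau\ge1$.
\end{proposition}

\begin{proof}
Put $\nu=\max e_i-1$ and
\[
v(\kappa)=-1+\sum_i\min\bigl(1,\max(0,e_i-\kappa)\bigr).
\]
The function $v$ is continuous and nonincreasing, and $v(0)=d>0$. If $v(\nu)>\nu$, let $\alpha=\nu$. Otherwise let $\alpha$ be the unique solution of $v(\alpha)=\alpha$ in $(0,\nu]$.

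If $e_i<\alpha$, then only $O(s^{e_i})$ parts have $\lambda_i\ne0$, and there are $\exp(o(s^\alpha))$ ways to choose them. We may therefore delete these coordinates. Divide the others into
\[
H=\{i:e_i\ge\alpha+1\},\qquad E=\{i:e_i=\lceil\alpha\rceil\}.
\]
Write $\#H=a+1$ and $\#E=n$. Then $a\ge0$ and
\begin{equation}\label{alpha}
v(\alpha)=a+n(\lceil\alpha\rceil-\alpha).
\end{equation}
If $\alpha$ is not an integer, then $v(\alpha)=\alpha$, and \eqref{alpha} gives $n\ge1$ and
\[
\lceil\alpha\rceil-\alpha=\frac{\lceil\alpha\rceil-a}{n+1}.
\]
So $(\alpha,0)$ is always admissible.

For a point $\lambda$, let $w\in\N^E$ be the vector of its $E$-coordinates. The point is determined by $w$ and any $a$ of its $H$-coordinates. So at most $(s+1)^a$ points have a given $w$, and the number is asymptotic to $s^a/a!$ when $|w|=o(s)$.

\medskip
\textbf{Case 1:} $v(\nu)>\nu$. Here $\alpha$ is an integer, $a>\alpha$, and $e_i=\alpha+1$ on $H$. Let $M=\sum_{i\in H}b_i$. We show that $\beta=1$ and $\Phi(b)=(a-\alpha)M$.

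There are at most $N=(M+o(1))s^\alpha$ parts. Their projections to $a$ fixed coordinates in $H$ form a multiset, for which the number of choices is at most
\[
\binom{(s+1)^a+N}{N}=\exp\bigl((a-\alpha+o(1))N\log s\bigr).
\]
List these projections in order. The corresponding vectors $w$ form a sequence of length at most $N$ and total $O(s^\alpha)$, for which there are $\exp(O(s^\alpha))$ choices. This is the upper bound.

For the lower bound, fix $0<\varepsilon<1$. At least a constant times $s^a$ points have $w=0$ and $\lambda_i\le sb_i/((1-\varepsilon)M)$ for all $i\in H$. Every multiset of $N'=\lfloor(1-\varepsilon)Ms^\alpha\rfloor$ such points is counted by $q_s(b)$, and there are $\exp((a-\alpha+o(1))N'\log s)$ of these. Let $\varepsilon\to0$.

\medskip
\textbf{Case 2:} $v(\alpha)=\alpha$ and no $e_i$ lies in $(\alpha,\alpha+1]$. By \eqref{alpha}, $\alpha=a$ is an integer. Choose $i^*\in H$ with the least exponent $e^*$, so that $e^*\ge\alpha+2$. We show that $\beta=1$ and $\Phi(b)=(e^*-\alpha-1)/\alpha!$.

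There are $R\sim s^\alpha/\alpha!$ points with $w=0$. For a small constant $\varepsilon$, they can be given arbitrary multiplicities up to $\varepsilon s^{e^*-\alpha-1}$. This is the lower bound.

For the upper bound, divide the parts into three classes. The parts with $w\ne0$ have $\sum|w|\le T$ for some $T=O(s^\alpha)$, so the number of choices for them is at most
\[
e^T\prod_{w\ne0}\bigl(1-e^{-|w|}\bigr)^{-(s+1)^a}=\exp(O(s^\alpha)).
\]
There are $O(\varepsilon s^\alpha)$ points with $w=0$ and $\lambda_{i^*}<\varepsilon s$. Each has multiplicity $s^{O(1)}$, so they give $\exp(O(\varepsilon s^\alpha\log s))$ choices. The remaining parts number at most $N=\lfloor b_{i^*}s^{e^*-1}/\varepsilon\rfloor$, so they give at most
\[
\binom{R+N}{R}=\exp\bigl((e^*-\alpha-1+o(1))R\log s\bigr)
\]
choices. Let $\varepsilon\to0$.

\medskip
\textbf{Case 3:} $v(\alpha)=\alpha$ and some $e_i$ lies in $(\alpha,\alpha+1]$. We show that $\beta=0$.

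\emph{Rescaling.} Let $\sigma=s^{\lceil\alpha\rceil-\alpha}$, so that $\sigma=o(s)$ and $s^a\sigma^n=s^\alpha$. Define $z=z(\lambda)$ by $z_i=\lambda_i/s$ on $H$ and $z_i=\lambda_i/\sigma$ on $E$. For a multiset, let $Z$ be $s^{-\alpha}$ times the sum of $z(\lambda)$ over its parts. Call $i$ \emph{active} if $e_i\le\alpha+1$. The constraint on an active coordinate is $Z_i\le b_i$. On an inactive coordinate, the bound on $Z_i$ tends to infinity. If $\alpha\notin\Z$, the active set is $E$. If $\alpha\in\Z$, it contains $E$ and some element of $H$.

Let $\zeta$ be the sum of the active $z_i$. The points with $\zeta=0$ number $O(s^a)$ with $a<\alpha$ if $\alpha\notin\Z$, and $O(s^{\alpha-1})$ if $\alpha\in\Z$. Forbidding them changes $\log q_s$ by $o(s^\alpha)$, so we forbid them. Let $\mu_s$ be the measure with mass $s^{-\alpha}$ at each remaining $z(\lambda)$. By convergence of Riemann sums, $\mu_s$ converges vaguely to a product measure $\mu$. Its first factor is uniform measure of mass $1/a!$ on the unit simplex in $\R^H$. Its second factor is Lebesgue measure on $\R_{\ge0}^E$ if $\alpha\notin\Z$, and counting measure on $\N^E$ if $\alpha\in\Z$.

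Uniformly in $s$ and $u>0$, we have
\begin{equation}\label{ball}
\mu_s\{\zeta\le u\}=O(u+u^d).
\end{equation}
If $u\sigma\ge1$, this holds because there are at most $(2u\sigma)^n$ choices of $w$; note that $n\le d$, and that $n=0$ forces $\sigma=1$. If $u\sigma<1$, then $w=0$. In that case there are no points unless $\alpha\in\Z$ and $us\ge1$, and then there are at most $(us+1)(s+1)^{a-1}$. The measure $\mu$ satisfies \eqref{ball} too.

Put $\psi(u)=-\log(1-e^{-u})$. For $\theta\ge0$ define
\[
\Psi_s(\theta)=\int\psi(\theta\cdot z)\,d\mu_s,\qquad\Psi(\theta)=\int\psi(\theta\cdot z)\,d\mu .
\]
Suppose that $\theta_i\ge c>0$ for all active $i$. By \eqref{ball}, the shell $2^k\le\zeta<2^{k+1}$ contributes $O((2^k+2^{kd})\psi(c2^k))$ to either integral, and this is summable over $k\in\Z$. Hence $\Psi(\theta)$ is finite and $\Psi_s(\theta)\to\Psi(\theta)$. Since $|\partial_i\psi(\theta\cdot z)|\le\theta_i^{-1}(\theta\cdot z)/(e^{\theta\cdot z}-1)$, dominated convergence also shows that $\Psi$ is differentiable where all $\theta_i>0$.

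Write $\langle\theta,b\rangle$ for the sum of $\theta_ib_i$ over active $i$, and set
\[
\Phi(b)=\inf_\theta\bigl(\langle\theta,b\rangle+\Psi(\theta)\bigr),
\]
where $\theta$ is positive on the active coordinates and zero on the others. Let $\theta^*$ be the indicator vector of the active set. For each such $\theta$, either $\langle\theta,b\rangle\ge\min b_i$ or $\Psi(\theta)\ge\Psi(\theta^*)>0$. So $\Phi(b)>0$. Since $\Psi\ge0$, we have $\Phi(\tau b)\le\tau\Phi(b)$ for $\tau\ge1$.

\emph{Upper bound.} The sum of $\exp(-s^\alpha\theta\cdot Z)$ over all multisets is $\exp(s^\alpha\Psi_s(\theta))$. So $s^{-\alpha}\log q_s(b)\le\langle\theta,b\rangle+\Psi_s(\theta)$ for each $\theta$ in the infimum. Hence $\limsup s^{-\alpha}\log q_s(b)\le\Phi(b)$.

\emph{Lower bound.} Fix $\tau>1$ and $0<\varepsilon<1$, and put $b'=b/\tau$. Let $\theta=\theta^\varepsilon$ minimize $\langle\theta,b'\rangle+\Psi(\theta)$ subject to $\theta_i\ge\varepsilon$ for active $i$ and $\theta_i=\varepsilon$ for inactive $i$. Let $y=-\nabla\Psi(\theta)\ge0$. For active $i$ we have $y_i\le b_i'$, with equality unless $\theta_i=\varepsilon$. Therefore $\theta\cdot y\ge\langle\theta,b'\rangle-\varepsilon|b'|$.

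Give each multiset the probability $\exp(-s^\alpha(\theta\cdot Z+\Psi_s(\theta)))$. For $|u|<\varepsilon$,
\[
s^{-\alpha}\log\mathbb E\exp(us^\alpha Z_i)=\Psi_s(\theta-u\mathbf e_i)-\Psi_s(\theta)\longrightarrow\Psi(\theta-u\mathbf e_i)-\Psi(\theta).
\]
The limit is $uy_i+o(u)$ as $u\to0$. By Markov's inequality, $Z\to y$ in probability. So for each $\delta>0$ and large $s$, the number of multisets with $\max_i|Z_i-y_i|\le\delta$ is at least
\[
\tfrac12\exp\bigl(s^\alpha(\theta\cdot y-\delta|\theta|+\Psi_s(\theta))\bigr).
\]
If $\delta$ is small and $s$ is large, all of them are counted by $q_s(b)$. Letting $\delta\to0$ gives
\[
\liminf_{s\to\infty} s^{-\alpha}\log q_s(b)\ge\langle\theta^\varepsilon,b'\rangle+\Psi(\theta^\varepsilon)-\varepsilon|b'|.
\]

The vectors $\theta^\varepsilon$ are bounded, because $\langle\theta^\varepsilon,b'\rangle\le\langle\theta^*,b'\rangle+\Psi(\theta^*)$. Let $\theta^0$ be a limit point as $\varepsilon\to0$. It vanishes on the inactive coordinates. By Fatou's lemma, the left side is at least $\langle\theta^0,b'\rangle+\Psi(\theta^0)$. This is at least $\Phi(b')$, since $\Psi(\theta^0+\delta\theta^*)\le\Psi(\theta^0)$ for all $\delta>0$. Finally, $\Phi(b')\ge\Phi(b)/\tau$. Let $\tau\to1$.
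\end{proof}

\subsection{Step 2}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Fix $m$, take $\ell=1$, and work on one residue class as in the proof of (a). The codes of $X_m$ form a Presburger set, so $X_m$ is a finite definable family. By (P3),
\[
g_m(t)=\sum_{\xi\in X_m(t)}\omega(\xi).
\]
Apply Proposition \ref{simplices} to $X_m$. After refining the residue class, $X_m(t)$ is a disjoint union of finitely many sets $W(t)=\pi_t(\Delta_k(s))$. The conclusion of (b) is preserved by finite sums of nonnegative functions. So it suffices to prove it for $g_W(t)=\sum_{\xi\in W(t)}\omega(\xi)$.

The points of $W(t)$ are $\sum_n(\mu_n/s)\xi^n(t)$ with $\mu\in\Delta_k(s)$, where the vertices $\xi^n(t)=\pi_t(s\mathbf e_n)$ have polynomial coordinates that are eventually nonnegative. Let $e_{j,i}$ be the largest degree of the coordinate $\Lambda_{j,i}$ at a vertex, the zero polynomial having degree $0$. Call block $j$ \emph{large} if at least two of the $e_{j,i}$ are positive and one of them is at least $2$.

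If block $j$ is not large, then on $W(t)$ either $N_j$ is bounded or all but one coordinate of $\Lambda_j$ are bounded. In both cases there is a fixed vertex of $\Delta_{k_j}(s_j)$ from which only boundedly many parts differ. Call those parts \emph{exceptional}. In particular, $1\le p_{s_j}(\Lambda_j)\le t^{O(1)}$.

Suppose that no block is large. Record $\x$ by its profile and, for each block, the lexicographically sorted list of exceptional parts, padded with zero vectors to a fixed length. These records form a finite definable family of size $g_W(t)$. So $g_W$ is EQP by Theorem \ref{known}(i).

Now suppose that some block is large. For each large $j$, let $q^{(j)}$ be the function of Step 1 for the positive exponents $e_{j,i}$. For $\xi\in W(t)$, let $b_j(\xi)$ have the coordinates $\Lambda_{j,i}/s_j^{e_{j,i}}$ with $e_{j,i}>0$. Let $Q$ be the number of multisets with parts in $\Delta_{k_j}(s_j)$ and sum at most $\Lambda_j$. Only boundedly many parts can be nonzero in a coordinate with $e_{j,i}=0$, so
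\[
\log Q=\log q^{(j)}_{s_j}(b_j(\xi))+O(\log t).
\]
If $\Lambda'\le\Lambda_j$ and $s_j$ divides $|\Lambda'|$, then adjoining a fixed multiset with sum $\Lambda_j-\Lambda'$ shows that $p_{s_j}(\Lambda')\le p_{s_j}(\Lambda_j)$. So also $\log Q=\log p_{s_j}(\Lambda_j)+O(\log t)$. Since $\#W(t)\le t^{O(1)}$, we obtain
\begin{equation}\label{max}
\log g_W(t)=\max_{\xi\in W(t)}\ \sum_{j\text{ large}}\log q^{(j)}_{s_j}(b_j(\xi))+O(\log t).
\end{equation}

Let $\varrho(t)=t^\alpha(\log t)^\beta$ be the fastest of the rates that Proposition \ref{asymp} assigns to the large blocks. For $b=(b_j)$ with positive coordinates, the limit
\[
\Phi(b)=\lim_{t\to\infty}\frac1{\varrho(t)}\sum_{j\text{ large}}\log q^{(j)}_{s_j}(b_j)
\]
exists. It is positive and nondecreasing in $b$, and $\Phi(\tau b)\le\tau\Phi(b)$ for $\tau\ge1$.

The vectors $b(\xi^n(t))$ converge. So the sets $b(W(t))$ converge, in the Hausdorff metric, to the convex hull $\Pi$ of their limits. By the choice of the $e_{j,i}$, the average $b^\circ$ of these limits has positive coordinates. Let $\gamma$ be the supremum of $\Phi$ on the positive points of $\Pi$. Then $0<\gamma<\infty$.

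Fix $\varepsilon>0$. By compactness, finitely many open sets $\{b':b'<b+\varepsilon b^\circ\}$ with $b\in\Pi$ cover $\Pi$, and so they cover $b(W(t))$ for large $t$. For each of them,
\[
\Phi(b+\varepsilon b^\circ)\le(1+\varepsilon)\,\Phi\Bigl(\frac{b+\varepsilon b^\circ}{1+\varepsilon}\Bigr)\le(1+\varepsilon)\gamma .
\]
Conversely, let $b\in\Pi$ be positive. For large $t$ some $\xi\in W(t)$ has $b(\xi)\ge b/(1+\varepsilon)$, and $\Phi(b/(1+\varepsilon))\ge\Phi(b)/(1+\varepsilon)$. Each $q^{(j)}_{s_j}$ is nondecreasing, so \eqref{max} gives $\log g_W(t)\sim\gamma\varrho(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Take $I(t)=\Delta_{d+1}(t)$ and $S_1=\varnothing$, and define $L_2$ by $\sum_\lambda x_\lambda\lambda\le(t^{e_0},\ldots,t^{e_d})$. Then $g_m(t)=q_t(1,\ldots,1)$.

Let $\alpha$ be a positive integer. Taking $\alpha+2$ exponents equal to $\alpha+1$ gives $(\alpha,1)$, by Case 1. Taking $\alpha+1$ such exponents gives $(\alpha,0)$, by Case 3.

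Any other admissible $\alpha$ equals $e-u/k$ for integers with $1\le u\le e$ and $u<k$. Take $e-u+1$ exponents equal to $e+1$, and $k-1$ exponents equal to $e$. Then $v(\alpha)=e-u+(k-1)u/k=\alpha$, and Case 3 gives $(\alpha,0)$.
\end{proof}

\section{Proof of Theorem \ref{frob}}

Let $\Gamma(t)$ be the monoid generated by the list, and let $d(t)$ be the gcd of the list. By Theorem \ref{monoid}, $\Gamma$ is definable, and so is $d(t)\Z=\Gamma(t)-\Gamma(t)$. Let $a\le a'$ be the two smallest entries of the list, with multiplicity. The minimal generators of $\Gamma(t)$, together with $a$ and $a'$, form a finite definable family. By Theorem \ref{known}(ii) they are less than $t^r$ for some $r$ and all $t\gg0$.

The Frobenius number is less than the square of the largest generator, so every multiple of $d(t)$ above $t^{2r}$ lies in $\Gamma(t)$. The number $(m-1)aa'$ has at least $m$ representations that use only $a$ and $a'$. Therefore every multiple of $d(t)$ above $mt^{2r}$ has at least $m$ representations; this argument is taken from \cite{Shen}.

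Put $R=t^{2r+1}$ and let $m,\ell\le t$. The multiples of $d(t)$ with fewer than $m$ representations are all at most $R$. At least $\ell$ of them, namely $-d(t),\ldots,-\ell d(t)$, are at least $-R$.

Apply Theorem \ref{main}(a) with a single indeterminate $x$, the objective $x$, and the finite definable index family $J'(t)=\{j\in J(t):a_t(j)\le R\}$. Take
\begin{align*}
L_1(t)&=\Bigl\{(x,\y)\in\N\times\N^{J'(t)}:x\le2R,\ \ x-\sum_j y_ja_t(j)=R\Bigr\},\\
L_2(t)&=\{x\in\N:x\le2R,\ \ x-R\in\Gamma(t)-\Gamma(t)\}.
\end{align*}
These sets are finite and do not depend on $m$ or $\ell$. For large $t\ge m+\ell$ we have $F_{m,\ell}(t)=f_{m,\ell}(t)-R$. After adding the condition $x>R$ to $L_2$, we have $G_m(t)=g_m(t)$. This proves the theorem. \qed

\section{Future directions}

The constants $C$ and $D$ do not depend on $m$ and $\ell$, but we have not estimated them in terms of the coefficients of the problem. It would be useful to know their true size for a list of $n$ polynomials of given degree and height.

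Theorem \ref{main}(b) determines only the logarithm of $g_m$ when $g_m$ is not quasi-polynomial. We do not know whether there is always an asymptotic formula for $g_m$ itself on residue classes, as there is for the partition function.

\end{document}
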